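\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\lst}{\lambda_{\mathrm{st}}}
\newcommand{\aot}{\alpha_{\mathrm{ot}}}

\title{Line fibrations of Euclidean space that induce overtwisted contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the planes orthogonal to a fibration of $\E^3$ by straight lines form a contact structure, then this structure is known to be the standard one. We show that dimension three is the only one with this property. For every $n\geq 2$ there is a line fibration of $\E^{2n+1}$ whose orthogonal hyperplanes form an overtwisted contact structure, and for $n\geq 3$ the lines can be chosen pairwise skew. Moreover, every contact structure on a Euclidean space is, after stabilization, induced by a skew line fibration. Finally, we treat hyperbolic space and determine which simply connected space forms carry a geodesic vector field inducing an overtwisted contact structure.
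\end{abstract}
\maketitle

\section{Introduction}

A smooth unit vector field $X$ on a Riemannian manifold $(M,g)$ is \emph{geodesic} if its flow lines are geodesics. One says that $X$ \emph{induces} a contact structure if the hyperplane field $X^\perp$ is contact. In that case $X$ is the Reeb vector field of $X^\flat=g(X,\cdot)$. Geodesic vector fields on Euclidean space $\E^{d}$ are the same as \emph{line fibrations}, that is, smooth fibrations by oriented straight lines. A line fibration is \emph{skew} if no two of its lines are parallel, and \emph{nondegenerate} if $\nabla X$ has rank $d-1$ everywhere. Such fibrations were studied in \cite{Sal,OT,Har16}, following the work of Gluck and Warner \cite{GW} on great circles.

In dimension three, constant curvature leaves no freedom for the induced contact structure. Gluck \cite{Gl} proved that every great circle fibration of $S^3$ induces the standard structure. By the work of Harrison \cite{Har19,Har21} and of Becker and Geiges \cite{BG}, a contact structure induced by a line fibration of $\E^3$ is standard as well. Becker \cite{Be22} extended the theory to flat $3$-manifolds, where on closed manifolds even the conformally Reeb geodesic vector fields lead to the standard structure on the universal cover. He obtained further tightness results in \cite{Be24}.

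Much less is known in higher dimensions. Gluck and Yang \cite{GY} showed that the hyperplanes orthogonal to a great circle fibration need not be contact. This leaves open what happens when they are, and for line fibrations the basic question reads:
\begin{center}
Is a contact structure induced by a line fibration of $\E^{2n+1}$\\ always standard, or at least tight?
\end{center}
Here \emph{tight} means not overtwisted in the sense of Borman, Eliashberg and Murphy \cite{BEM}. The closest positive result is due to Etnyre, Komendarczyk and Massot \cite[Corollary 1.2]{EKM}. It implies tightness, in all dimensions, in the presence of a complete \emph{compatible} metric of nonpositive curvature. Compatibility asks in addition that $\drm X^\flat$ be a constant multiple of the fundamental form of an orthogonal complex structure on $X^\perp$.

We show that the answer is negative in every dimension above three.

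\begin{thm}\label{thm:ot}
For every $n\geq 2$ there is a line fibration of $\E^{2n+1}$ that induces an overtwisted contact structure. For $n\geq 3$ it can be chosen skew and nondegenerate.
\end{thm}

The example in dimension five is real analytic and can be written down. In Cartesian coordinates $(t,y_1,y_2,x,z)$, set
\[
\sigma=3\tanh y_1,\quad \rho=\frac{1+\tanh y_2}{12},\quad
P=\rho\Big(\sigma-\frac{\sigma^3}{3}\Big),\quad H=\rho^2(1-\sigma^2).
\]
Then $|P|<1$, and the lines are the flow lines of
\begin{equation}\label{eq:example}
\sqrt{1-P^2}\,\partial_z+P\,\partial_t+
\bigg(H-\Big(t-\frac{zP}{\sqrt{1-P^2}}\Big)^{2}\bigg)\partial_x .
\end{equation}

\begin{rmk}
(i) The fibration \eqref{eq:example} is not skew. We do not know whether a skew fibration of $\E^5$ can induce an overtwisted contact structure.

(ii) Noncompactness is essential. On a closed overtwisted manifold every Reeb flow has a contractible closed orbit \cite{AH,BEM}, and in nonpositive curvature no closed geodesic is contractible.
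\end{rmk}

The flexibility of overtwisted structures turns Theorem \ref{thm:ot} into the following statement.

\begin{cor}\label{cor:balls}
For $n\geq 2$ there is a single line fibration of $\E^{2n+1}$, inducing a contact structure $\xi$, such that every contact structure on the closed $(2n+1)$-ball embeds into $(\E^{2n+1},\xi)$.
\end{cor}

Next we ask which contact structures are induced. There is one obvious restriction. The \emph{contactization} of an exact symplectic manifold $(W,\lambda)$ is $W\times\R$ with the contact structure $\ker(\drm s+\lambda)$. A geodesic vector field on Euclidean or hyperbolic space generates a free and proper $\R$-action. Hence any contact structure it induces is the contactization of its orbit space. Up to stabilization, this is no restriction at all. We write $\lst=\frac12\sum(a_i\,\drm b_i-b_i\,\drm a_i)$ for the standard Liouville form on $\R^{2k}$.

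\begin{thm}\label{thm:stable}
Each of the following contact structures is diffeomorphic to one induced by a nondegenerate skew line fibration of $\E^{6m+1}$.
\begin{itemize}
\item[(a)] The contactization of $(\R^{2m}\times\R^{4m},\lambda+\lst)$, where $\drm\lambda$ is any symplectic form on $\R^{2m}$.
\item[(b)] The structure $\ker(\alpha+\lst)$ on $\R^{2m-1}\times\R^{4m+2}$, where $m\geq2$ and $\alpha$ is any contact form on $\R^{2m-1}$ with complete Reeb flow.
\end{itemize}
Every contact structure on $\R^{2m-1}$ has a contact form as in \textup{(b)}.
\end{thm}

In hyperbolic space no stabilization is needed.

\begin{thm}\label{thm:hyp}
For every symplectic form $\drm\lambda$ on $\R^{2n}$, the contactization of $(\R^{2n},\lambda)$ is diffeomorphic to a contact structure induced by a geodesic vector field on $\Hy^{2n+1}$.
\end{thm}

\begin{cor}\label{cor:forms}
Let $M$ be complete and simply connected, of dimension $2n+1\geq3$ and constant curvature $\kappa$. Then some geodesic vector field on $M$ induces an overtwisted contact structure if and only if $n\geq2$ and $\kappa\leq0$.
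\end{cor}

In Section \ref{sec:slope} we show how to add Euclidean directions to a line fibration, with arbitrary prescribed slopes, and how to make the result skew without changing the contact structure. In Section \ref{sec:ot} we find a polynomial overtwisted contact form on $\R^3$ whose symplectization has exactly the shape that this construction produces. The remaining sections contain the proofs of the results above.

To recognize overtwistedness in higher dimensions we use a theorem of Casals, Murphy and Presas \cite{CMP}, which builds on the study of large tubular neighbourhoods by Niederkr\"uger and Presas \cite{NP}. The flexibility of symplectizations of overtwisted manifolds is known, see Murphy \cite{Mu}. What is new here is their realization by straight lines. Describing line fibrations by their slopes is standard \cite{OT,Har16}, and triangular matrices without real eigenvalues also underlie the examples in \cite{GY}.

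\section{Slope maps}\label{sec:slope}

We use the following fact throughout. If two primitives differ by $\drm u$, their contactizations are identified by $s\mapsto s+u$. In particular, the contactization of a simply connected exact symplectic manifold depends only on its symplectomorphism type.

Call a smooth map $f\colon\R^d\to\R^d$ a \emph{slope map} if $\mathrm{id}+zf$ is a diffeomorphism of $\R^d$ for every $z\in\R$. The lines $\{(v+zf(v),z):z\in\R\}$, $v\in\R^d$, then form a line fibration of $\E^{d+1}$. If $f$ is an injective immersion, this fibration is skew and nondegenerate. Let $X_f$ be the unit vector field along the lines with positive $z$-component, and put
\[
\lambda_f:=\frac{f\cdot\drm v}{\sqrt{1+|f|^2}} .
\]
The map $(v,s)\mapsto(v,0)+sX_f(v,0)$ is a diffeomorphism $\R^d\times\R\to\E^{d+1}$. Since $X_f\cdot\drm X_f=0$, in these coordinates we have
\begin{equation}\label{eq:flat}
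X_f^\flat=\drm s+\lambda_f .
\end{equation}
Thus $X_f$ induces a contact structure precisely when $\drm\lambda_f$ is symplectic, and this structure is the contactization of $(\R^d,\lambda_f)$.

\begin{lemma}\label{lem:ext}
Let $f$ be a slope map on $\R^k$, and let $F\colon\R^k\to\R^b$ be any smooth map. Then
\[
\hat f(w,x):=\big(f(w),\sqrt{1+|f(w)|^2}\,F(w)\big)
\]
is a slope map on $\R^k\times\R^b$, and the hyperplane field $X_{\hat f}^\perp$ is diffeomorphic to
\[
\ker(\drm s+\lambda_f+F\cdot\drm x).
\]
\end{lemma}

\begin{proof}
The map $\mathrm{id}+z\hat f$ covers the diffeomorphism $\mathrm{id}+zf$ of $\R^k$ and acts by a translation on each fibre $\R^b$. So it is a diffeomorphism.

On $\E^{k+1}\times\E^b$, use the coordinates $(w,s)$ of \eqref{eq:flat} on the first factor and Cartesian coordinates $x$ on the second. Consider
\[
V:=X_f+F(w)\cdot\partial_x .
\]
Both $X_f$ and $w$ are constant along the flow lines of $V$, so these flow lines are straight lines. On the hyperplane $z=0$, the vector $V$ is a positive multiple of $(\hat f,1)$. Hence $V$ is everywhere a positive multiple of $X_{\hat f}$. By \eqref{eq:flat}, $V^\flat=\drm s+\lambda_f+F\cdot\drm x$.
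\end{proof}

Note that neither $\drm\lambda_f$ nor $F$ is subject to any condition in this lemma. The resulting fibration is degenerate, since it is invariant under translations in $x$. The next proposition removes this defect.

\begin{prop}\label{prop:skew}
Let $(B,\drm\beta)$ be symplectomorphic to $(\R^{2l},\drm\lst)$. Let $F\colon B\to\R^b$ be a smooth map such that $\drm(\beta+F\cdot\drm x)$ is symplectic on $B\times\R^b$. Then the contactization of $(B\times\R^b,\beta+F\cdot\drm x)$ is diffeomorphic to a contact structure induced by a nondegenerate skew line fibration of $\E^{2l+b+1}$.
\end{prop}

\begin{proof}
The number $b$ is even. Write $J$ for the standard complex structure on both $\R^{2l}$ and $\R^b$.

The linear map $f(w)=Jw$ is a slope map on $\R^{2l}$, and $\lambda_f=2\lst/\sqrt{1+|w|^2}$. This is the pull-back of $\lst$ under the diffeomorphism $w\mapsto\sqrt2\,w/(1+|w|^2)^{1/4}$. We may therefore assume that $B=\R^{2l}$ and $\beta=\lambda_f$. By Lemma \ref{lem:ext}, the slope map
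\[
f_0(w,x)=\big(Jw,\sqrt{1+|w|^2}\,F(w)\big)
\]
induces the required contact structure. In particular, $\drm\lambda_{f_0}$ is symplectic.

Now let $\delta(x):=Jx/\sqrt{1+|x|^2}$ on $\R^b$. This map is injective, and both $\delta$ and $D\delta$ are bounded. Moreover, $D\delta=JS$ with $S$ symmetric and positive definite. Such a matrix is conjugate to the invertible skew-symmetric matrix $S^{1/2}JS^{1/2}$, so it has no real eigenvalue. For each $c\in\R$, the map $\mathrm{id}+c\,\delta$ is therefore a proper local diffeomorphism of $\R^b$, and hence a diffeomorphism.

For a positive smooth function $\eta$ on $\R^{2l}$, set
\[
f_\eta(w,x):=f_0(w,x)+\big(0,\eta(w)\,\delta(x)\big).
\]
The first component of $f_\eta$ is $Jw$. For fixed $w$, the second is a translate of $\eta(w)\delta$. It follows that $f_\eta$ is a slope map and an injective immersion. So its line fibration is skew and nondegenerate.

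It remains to choose $\eta$ such that the contact structure does not change. Put $\gamma:=\lambda_{f_\eta}-\lambda_{f_0}$. The map $u\mapsto u/\sqrt{1+|u|^2}$ has bounded first and second derivatives, and $f_0$ does not depend on $x$. Hence there are positive continuous functions $C$ and $c$ of $w$ alone such that, in Euclidean norms,
\[
|\gamma|+|\drm\gamma|\leq C(w)\,(\eta+|\drm\eta|),
\qquad
|i_Z\,\drm\lambda_{f_0}|\geq c(w)\,|Z|\quad\text{for all vectors }Z .
\]
Choose $\eta>0$ with $C\,(\eta+|\drm\eta|)\leq c/2$. A locally finite sum of bump functions with sufficiently small positive coefficients will do.

For $\theta\in[0,1]$, the form $\omega_\theta:=\drm\lambda_{f_0}+\theta\,\drm\gamma$ then satisfies $|i_Z\omega_\theta|\geq c|Z|/2$, so it is symplectic. The vector field $Z_\theta$ defined by $i_{Z_\theta}\omega_\theta=-\gamma$ has length at most $1$. Its flow thus exists for $\theta\in[0,1]$, and by Moser's argument the time-one map pulls back $\drm\lambda_{f_\eta}$ to $\drm\lambda_{f_0}$. So the two contactizations are diffeomorphic.
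\end{proof}

\section{An overtwisted symplectization}\label{sec:ot}

The criterion that we need is the following.

\begin{thm}[{Casals--Murphy--Presas \cite[Theorem 1.1]{CMP}}]\label{thm:CMP}
Let $\alpha$ be a contact form on $\R^3$ that defines an overtwisted contact structure, and let $k\geq1$. Then $\ker(\alpha+\lst)$ is overtwisted on $\R^3\times\R^{2k}$.
\end{thm}

Such products are contactizations, provided that the Reeb flow is complete.

\begin{lemma}\label{lem:shift}
Let $\alpha$ be a contact form on $Y$ with complete Reeb flow. Let $0<v_0\leq\infty$ and $k\geq0$, and write $v$ for the coordinate on $(0,v_0)$. Then the contactization of
\[
\big((0,v_0)\times Y\times\R^{2k},\;v\alpha+\lst\big)
\]
is diffeomorphic to $\big(Y\times\R^{2k+2},\ker(\alpha+\lst)\big)$.
\end{lemma}

\begin{proof}
We may replace $\lst$ by the primitive $p\cdot\drm q$. Dividing the contact form $\drm s+v\alpha+p\cdot\drm q$ by $v$, we get
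\[
\alpha+\mu,\qquad \mu:=u\,\drm s+p'\cdot\drm q,\qquad u=1/v,\quad p'=p/v .
\]
Here $u$ ranges over an interval $(u_0,\infty)$. The map
\[
(u,s)\longmapsto\big(\log(u-u_0),\,(u-u_0)\,s\big)
\]
is an area-preserving diffeomorphism $(u_0,\infty)\times\R\to\R^2$. So we may regard $\mu$ as a primitive of the standard symplectic form on $\R^{2k+2}$, say $\mu=\lst+\drm K$.

Let $\varphi$ be the Reeb flow of $\alpha$. The diffeomorphism $(y,e)\mapsto(\varphi_{K(e)}(y),e)$ of $Y\times\R^{2k+2}$ pulls back $\alpha+\lst$ to $\alpha+\drm K+\lst=\alpha+\mu$.
\end{proof}

Let $h(\sigma):=\sigma-\sigma^3/3$. On $\R^3$ with coordinates $(\sigma,\tau,x)$, define
\[
\aot:=\tfrac12\,(h\,\drm\tau-\tau\,\drm h)+(1-\sigma^2-\tau^2)\,\drm x .
\]
We shall also need the polynomial
\[
Q(\sigma):=(1-\sigma^2)\,h'+\sigma h=1-\sigma^2+\tfrac23\,\sigma^4 ,
\]
which is bounded below by a positive constant.

\begin{lemma}\label{lem:aot}
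For $2<r\leq\infty$, the form $\aot$ is a contact form on
\[
Y_r:=\{\sigma^2+\tau^2<r^2\}\cong\R^3 .
\]
Its Reeb flow on $Y_r$ is complete, and $\ker\aot$ is overtwisted on $Y_r$.
\end{lemma}

\begin{proof}
We have $\drm\aot=h'\,\drm\sigma\wedge\drm\tau-2(\sigma\,\drm\sigma+\tau\,\drm\tau)\wedge\drm x$. Therefore
\begin{align*}
\aot\wedge\drm\aot
&=\big((1-\sigma^2-\tau^2)\,h'+\sigma h+\tau^2h'\big)\,\drm\sigma\wedge\drm\tau\wedge\drm x\\
&=Q\,\drm\sigma\wedge\drm\tau\wedge\drm x\neq0 .
\end{align*}

Put $N:=\aot(\partial_x)=1-\sigma^2-\tau^2$. Since $\aot$ is invariant under $\partial_x$, we have $\drm N=-i_{\partial_x}\drm\aot$. So the Reeb vector field preserves $N$. It is also invariant under $\partial_x$, hence bounded on each level set of $N$. Thus its flow is complete on $Y_r$.

Let $D$ be the disc $\{\sigma^2+\tau^2\leq4\}$ in the $(\sigma,\tau)$-plane, and let $\beta:=\frac12(h\,\drm\tau-\tau\,\drm h)$. By Stokes' theorem,
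\[
\int_{\partial D}\beta=\int_D(1-\sigma^2)\,\drm\sigma\wedge\drm\tau=4\pi-4\pi=0 .
\]
So there is a smooth function $u$ on $D$ such that $\beta=3\,\drm u$ on $T\partial D$. The graph $\{x=u\}$ is an embedded disc in $Y_r$. Its boundary is Legendrian, because $N=-3$ on $\partial D$. Along this boundary, $\partial_x$ is transverse both to the disc and to $\ker\aot$. The contact framing therefore agrees with the framing given by the disc, so we have found a Legendrian unknot with Thurston--Bennequin invariant $0$. This is impossible in a tight contact $3$-manifold \cite{El}.
\end{proof}

We now rewrite the symplectization of $\aot$. On the half-plane
\[
\Omega:=\{(\sigma,\rho):\sigma\in\R,\ \rho>0\}
\]
consider the functions $P:=\rho\,h(\sigma)$ and $H:=\rho^2(1-\sigma^2)$. On $\Omega\times\R^2$, with coordinates $(t,x)$ on the second factor, put
\[
\lambda_0:=P\,\drm t+(H-t^2)\,\drm x .
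\]

\begin{lemma}\label{lem:sympl}
\textup{(a)} In the coordinates $(\rho,\sigma,\tau,x)$, where $\tau:=t/\rho$, we have
\[
\lambda_0=\rho^2\aot+\tfrac12\,\drm(Pt).
\]

\textup{(b)} The surface $(\Omega,\drm P\wedge\drm H)$ is symplectomorphic to the standard $\R^2$.
\end{lemma}

\begin{proof}
Part (a) follows from the identities
\[
P\,\drm t-t\,\drm P=\rho^2(h\,\drm\tau-\tau\,\drm h),\qquad H-t^2=\rho^2(1-\sigma^2-\tau^2).
\]
For (b), compute $\drm P\wedge\drm H=2\rho^2Q(\sigma)\,\drm\sigma\wedge\drm\rho$. The functions $\int_0^\sigma Q$ and $2\rho^3/3$ thus identify $\Omega$ with a half-plane carrying the standard area form. We saw in the proof of Lemma \ref{lem:shift} that such a half-plane is symplectomorphic to $\R^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:ot}}

\textbf{First case ($n=2$).} Let $\Omega':=(-3,3)\times(0,1/6)\subset\Omega$. Since $|h|\leq6$ on $[-3,3]$, we have $|P|<1$ on $\Omega'$. Identify $\R^2$ with $\Omega'$ by the diffeomorphism $y\mapsto(\sigma,\rho)$ given in the introduction, so that $P$ and $H$ become functions of $y$.

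On $\R^3$ with coordinates $(t,y_1,y_2)$, the map
\[
f(t,y):=\Big(\frac{P(y)}{\sqrt{1-P(y)^2}},\,0,\,0\Big)
\]
is a slope map, because each $\mathrm{id}+zf$ is a shear. It satisfies $\lambda_f=P\,\drm t$. Apply Lemma \ref{lem:ext} with $b=1$ and $F=H-t^2$. The vector field $V$ in the proof of that lemma is \eqref{eq:example}. We conclude that \eqref{eq:example} defines a line fibration of $\E^5$ whose orthogonal hyperplane field is diffeomorphic to
\[
\ker(\drm s+\lambda_0)\quad\text{on}\quad\Omega'\times\R^2\times\R .
\]

By Lemma \ref{lem:sympl}(a), with $v=\rho^2$, this is the contactization of
\[
\big((0,1/36)\times\{|\sigma|<3\},\;v\,\aot\big).
\]
It contains the contactization of $((0,1/36)\times Y_3,\,v\,\aot)$ as an open subset. By Lemmas \ref{lem:shift} and \ref{lem:aot}, this subset is diffeomorphic to $(Y_3\times\R^2,\ker(\aot+\lst))$. It is overtwisted by Theorem \ref{thm:CMP}.

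\medskip
\textbf{Second case ($n\geq3$).} Let
\[
B:=\R^2\times\Omega\times\R^{2n-6},\qquad \beta:=p\,\drm t_0+P\,\drm H+\lst ,
\]
where $(t_0,p)$ are the coordinates on the first factor. By Lemma \ref{lem:sympl}(b), $(B,\drm\beta)$ is symplectomorphic to the standard $\R^{2n-2}$. Define functions on $B$ by
\[
t:=t_0+H,\qquad c:=p-P,
\]
and let $F:=(H-t^2,\,c)\colon B\to\R^2$. Write $(x,x')$ for the coordinates on the new factor $\R^2$, and set $q:=t_0+x'$. Then
\begin{align*}
\beta+F\cdot\drm(x,x')
&=(c+P)\,\drm t_0+P\,\drm H+(H-t^2)\,\drm x+c\,\drm x'+\lst\\
&=\lambda_0+c\,\drm q+\lst .
\end{align*}
The functions $(\sigma,\rho,t,x,c,q)$, together with the coordinates on $\R^{2n-6}$, are global coordinates on $B\times\R^2$. So by Lemma \ref{lem:sympl}(a), this $1$-form is, up to an exact form,
\[
v\,\aot+\lst\quad\text{on}\quad(0,\infty)\times\R^3\times\R^{2n-4}.
\]
In particular, its differential is symplectic. By Proposition \ref{prop:skew}, its contactization is induced by a nondegenerate skew line fibration of $\E^{2n+1}$. By Lemmas \ref{lem:shift} and \ref{lem:aot}, this contactization is diffeomorphic to
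\[
\big(\R^3\times\R^{2n-2},\ \ker(\aot+\lst)\big),
\]
which is overtwisted by Theorem \ref{thm:CMP}. \qed

\begin{proof}[Proof of Corollary \ref{cor:balls}]
Take the fibration of Theorem \ref{thm:ot}. By \cite[Corollary 1.4]{BEM}, a formal contact embedding of an open contact manifold into a connected overtwisted one of the same dimension is isotopic to a contact embedding. Extend the given contact structure to a slightly larger open ball. Since this ball is contractible, any smooth embedding of it that respects the contact orientations underlies a formal contact embedding.
\end{proof}

\section{Proof of Theorem \ref{thm:stable}}

(a) Write $\lambda=\ell(q)\cdot\drm q$ with a smooth map $\ell\colon\R^{2m}\to\R^{2m}$. Let
\[
B:=T^*\R^{2m},\qquad\beta:=p\cdot\drm q,\qquad F(q,p):=p-\ell(q)\in\R^{2m}.
\]
In the global coordinates $q$, $c:=p-\ell(q)$ and $q':=q+x$ on $B\times\R^{2m}$, we have
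\[
\beta+F\cdot\drm x=(c+\ell(q))\cdot\drm q+c\cdot\drm x=\lambda+c\cdot\drm q' .
\]
This is a primitive of the product of $\drm\lambda$ with the standard symplectic form on $\R^{4m}$. Proposition \ref{prop:skew} now gives the claim.

(b) Apply (a) to the form $\lambda=v\alpha$ on $(0,\infty)\times\R^{2m-1}\cong\R^{2m}$, and use Lemma \ref{lem:shift}.

For the last statement, let $\alpha$ be any contact form for the given structure. For a positive function $K$, the Reeb vector field of $\alpha/K$ is the contact vector field with Hamiltonian $K$. At each point it depends linearly on $K$ and $\drm K$. So if $K+|\drm K|$ is bounded by a sufficiently small positive continuous function, this vector field has Euclidean length at most $1$, and its flow is complete. Such a $K$ is found in the same way as $\eta$ in Proposition \ref{prop:skew}. \qed

\section{Hyperbolic space}

Theorem \ref{thm:hyp} follows by combining the next two lemmas. We regard $\Hy^{2n}$ as a totally geodesic hypersurface in $\Hy^{2n+1}$, with unit normal $\nu$.

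\begin{lemma}\label{lem:hyp1}
Let $\mu$ be a $1$-form on $\Hy^{2n}$ with $|\mu|\leq1/4$ and $|\nabla\mu|\leq1/4$. Then there are a geodesic vector field $X$ on $\Hy^{2n+1}$ and a diffeomorphism $\Phi\colon\Hy^{2n}\times\R\to\Hy^{2n+1}$ with $\Phi^*X^\flat=\drm s+\mu$.
\end{lemma}

\begin{proof}
Along $\Hy^{2n}$, define the unit vector field $X_0:=\mu^\sharp+\sqrt{1-|\mu|^2}\,\nu$. Put $\Phi(p,s):=\exp_p(sX_0(p))$. For $w\in T_p\Hy^{2n}$, let $w^\perp:=w-\mu(w)X_0$. The Jacobi equation gives, in a parallel frame along the geodesic $\Phi(p,\cdot)$,
\begin{equation}\label{eq:jacobi}
\drm\Phi_{(p,s)}(w+a\,\partial_s)=\big(a+\mu(w)\big)X_0+\cosh s\;w^\perp+\sinh s\;\nabla_wX_0 .
\end{equation}
The last two terms are orthogonal to $X_0$. Since $\nu$ is parallel,
\[
|w^\perp|\geq\frac{\sqrt{15}}{4}\,|w|,\qquad|\nabla_wX_0|\leq\frac{|w|}{\sqrt{15}} ,
\]
so the sum of these two terms has length at least $|w|/2$.

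Thus $\drm\Phi$ is bounded below, uniformly, with respect to the complete product metric on $\Hy^{2n}\times\R$. It follows that $\Phi$ is a covering map, and hence a diffeomorphism. The vector field $X:=\Phi_*\partial_s$ is geodesic, and \eqref{eq:jacobi} shows that $\Phi^*X^\flat=\drm s+\mu$.
\end{proof}

\begin{lemma}\label{lem:hyp2}
For every $1$-form $\lambda$ on $\R^{2n}$ there is a diffeomorphism $\psi\colon\Hy^{2n}\to\R^{2n}$ such that $\mu:=\psi^*\lambda$ satisfies $|\mu|\leq1/4$ and $|\nabla\mu|\leq1/4$.
\end{lemma}

\begin{proof}
Let $C(R)\geq1$ be a continuous increasing bound for $|\lambda|+|D\lambda|$ on the ball of radius $R$. In geodesic polar coordinates $(r,\vartheta)$ on $\Hy^{2n}$, put $\psi:=\varrho(r)\,\vartheta$. Here $\varrho$ solves
\[
\varrho'=k(\varrho),\qquad\varrho(0)=0,
\]
where $k\colon[0,\infty)\to(0,1]$ is smooth and constant on $[0,1]$. Then $\varrho$ is a diffeomorphism of $[0,\infty)$ that is linear on $[0,1]$. So $\psi$ is a diffeomorphism.

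For $r\geq1$, the first two covariant derivatives of $r$ are bounded, and those of $\vartheta$ are $O(e^{-r})$. Since $\varrho''=kk'$, there is a constant $C_0$, depending only on $n$, such that on all of $\Hy^{2n}$
\[
|\drm\psi|+|\nabla\drm\psi|\leq C_0\big(k(\varrho)+|k'(\varrho)|+e^{-r}\varrho\big).
\]
Choose $k$ so small that, for all $R>0$,
\[
k(R)+|k'(R)|\leq\frac{1}{16\,C_0\,C(R)},\qquad
\int_0^R\frac{\drm R'}{k(R')}\geq\log\big(16\,C_0\,R\,C(R)\big).
\]
For $R=\varrho(r)$ the integral equals $r$. Hence $C(\varrho)\,(|\drm\psi|+|\nabla\drm\psi|)\leq1/8$. The lemma follows, because
\[
|\mu|\leq C(\varrho)\,|\drm\psi|,\qquad|\nabla\mu|\leq C(\varrho)\,\big(|\drm\psi|^2+|\nabla\drm\psi|\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:forms}]
Suppose that $n\geq2$. For $\kappa=0$, apply Theorem \ref{thm:ot}. For $\kappa<0$, apply Theorem \ref{thm:hyp} to the form $v\,\aot+\lst$ on $(0,\infty)\times\R^3\times\R^{2n-4}\cong\R^{2n}$. Its contactization is overtwisted by Lemmas \ref{lem:shift} and \ref{lem:aot} and Theorem \ref{thm:CMP}.

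The converse is known. If $n=1$ and $\kappa\leq0$, an induced contact structure is the contactization of a plane with an area form. Such a plane embeds symplectically into the standard one. So the contactization embeds into the standard $\R^3$ and is tight; compare \cite{BG,Be24}.

If $\kappa>0$, the Reeb flow is a free circle action. The associated disc bundle is then a strong symplectic filling, and fillable contact manifolds are tight in all dimensions \cite{SSZ}.
\end{proof}

\end{document}
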